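\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On ellipsoidal coincidence sets\\ for fully nonlinear obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact coincidence set of a global solution of the classical obstacle problem is an ellipsoid or a point. We determine all smooth elliptic equations $F(D^2u)=0$ in dimension $n\geq3$ for which this remains true, for admissible quadratic obstacles and asymptotically quadratic solutions. They are exactly the equations of Monge-Amp\`ere type, that is, those given by a linear combination of minors of the Hessian. This class contains the Hessian, Hessian quotient, special Lagrangian and complex Monge-Amp\`ere equations, and its only uniformly elliptic members are linear. For these equations we write all the solutions as envelopes of quadratic polynomials governed by a system of ordinary differential equations, and we prove a converse of Newton's theorem without any sign condition. For every other equation we produce a compact coincidence set which is not an ellipsoid.
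\end{abstract}

\section{Introduction}

This paper concerns the obstacle problem in $\R^n$, $n\geq3$, for an elliptic equation
\begin{equation}\label{eq}
F(D^2u)=0
\end{equation}
and a quadratic obstacle $\frac12x^TBx$ with $F(B)<0$. In terms of the height $w:=u-\frac12x^TBx\in C^0(\R^n)$, the problem is
\begin{equation}\label{op}
\left\{\begin{aligned}
&w\geq0,\quad F(B+D^2w)\leq0&&\text{in }\R^n,\\
&F(B+D^2w)=0&&\text{in }\{w>0\},
\end{aligned}\right.
\end{equation}
in the viscosity sense, and $\{w=0\}$ is the \emph{coincidence set}. Throughout, $F$ is a smooth function on the space $S(n)$ of real symmetric matrices, its gradient $DF$ is positive definite everywhere, and $\E:=\{F=0\}$ is not empty. We assume neither convexity nor uniform ellipticity. When $B=0$ and $F(M)=\tr M-1$, \eqref{op} is the classical obstacle problem $\Delta w=\chi_{\{w>0\}}$. The admissible branches of
\begin{equation}\label{ex}
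\frac{\sigma_k(\lambda(D^2u))}{\sigma_l(\lambda(D^2u))}=1\ \ (0\leq l<k\leq n),\quad
\sum_i\arctan\lambda_i(D^2u)=\Theta,\quad
\det(u_{i\bar j})=1
\end{equation}
are also covered: one lets $F(M)$ be the number $t$ for which $M-tI$ lies on the branch.

By Newton's theorem the potential of a homogeneous ellipsoid is quadratic inside it, so every ellipsoid is a coincidence set of the classical problem. The converse, that a compact coincidence set with interior points is an ellipsoid, is due to Dive \cite{Div31} for $n=3$, and to DiBenedetto and Friedman \cite{DF86} and Friedman and Sakai \cite{FS86} in general. Eberle and Weiss \cite{EW20} gave a short proof by comparison. This converse underlies the work of Kang and Milton \cite{KM08} and Liu \cite{Liu08} on Eshelby's conjecture. The classification of unbounded coincidence sets was completed by Eberle, Figalli and Weiss \cite{EFW25}.

Less is known for nonlinear equations. For $\det D^2w=\chi_{\{w>0\}}$, ellipsoids arise from radial solutions by affine invariance; see \cite{JMSTX26} and the references there. For convex uniformly elliptic operators, Eberle and Yu \cite{EY23} parametrized the solutions with compact coincidence sets by their asymptotic polynomials. They left the shape of these sets open, remarking that a geometric characterization seems out of reach without the invariances of the Laplacian. Recently Cao and Li \cite{CaL26} extended this parametrization to the plane and described the coincidence sets qualitatively.

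\medskip

Here we decide for which equations Dive's theorem holds, and we find the solutions explicitly whenever it does. The answer does not involve any invariance of the equation. Two definitions are needed to state it.

A polynomial $P$ on $S(n)$ is \emph{rank-one affine} if $t\mapsto P(M+t\xi\xi^T)$ is affine for all $M\in S(n)$ and $\xi\in\R^n$. These polynomials are the linear combinations of $1$ and the minors of $M$ \cite{BCO81}. Equation \eqref{eq} is \emph{of Monge-Amp\`ere type} if some rank-one affine $P\not\equiv0$ vanishes on $\E$. By Lemma \ref{lem.DP} below, we may and always do choose the sign of $P$ so that $DP>0$ on $\E$. The equations \eqref{ex} are of this type, with $\pm P$ equal to $\sigma_k-\sigma_l$, $\operatorname{Im}(e^{-i\Theta}\det(I+iM))$ and $\det(u_{i\bar j})-1$, respectively.

We call $B\in S(n)$ \emph{admissible} if $F(B)<0$ and, for all $\eps>0$ and $\xi\neq0$,
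\[F(B+\eps I+t\xi\xi^T)>0\quad\text{for large }t.\]
This is a limiting form of the $\mathcal C$-subsolution condition of \cite{Sze18}. It holds for all $B$ with $F(B)<0$ in a neighborhood of $\E$, and for all $B$ with $F(B)<0$ if $F$ is uniformly elliptic. Theorem \ref{thm.newton} shows why it is the natural condition.

We consider solutions which are asymptotically quadratic in the weak sense that, for some $H\in S(n)$,
\begin{equation}\label{as}
w(x)=\tfrac12x^THx+o(|x|^2)\quad(|x|\to+\infty).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm.main}
Let $n\geq3$. The following statements are equivalent.
\begin{enumerate}[\quad(a)]
\item Equation \eqref{eq} is of Monge-Amp\`ere type.
\item For every admissible $B$, every nonempty compact coincidence set of a solution of \eqref{op}, \eqref{as} is an ellipsoid or a point.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
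If $F$ is uniformly elliptic, then (b) holds if and only if $\E$ is a hyperplane.
\end{corollary}

For equations of Monge-Amp\`ere type the solutions can be listed.

\begin{theorem}\label{thm.list}
Let \eqref{eq} be of Monge-Amp\`ere type, $n\geq3$, and let $B$ be admissible.
\begin{enumerate}[\quad(i)]
\item For every positive definite $S_0\in S(n)$, the problem
\begin{equation}\label{ode}
\left\{\begin{aligned}
&S'=DP(Q),\quad Q'=-\tfrac12P(Q)S^{-1},\quad h'=-\tfrac14P(Q),\\
&S(0)=S_0,\quad Q(0)=B,\quad h(0)=0
\end{aligned}\right.
\end{equation}
has a solution for all $\tau\geq0$, and $(Q,h)$ has a limit $(A,h_\infty)$ as $\tau\to+\infty$. The convex function
\begin{equation}\label{W}
W(x):=\max_{\tau\geq0}\Big(\tfrac12x^T\big(Q(\tau)-B\big)x-h(\tau)\Big)
\end{equation}
solves \eqref{op} with coincidence set $E(S_0):=\{x^TS_0^{-1}x\leq1\}$. It is $C^1$ in $\R^n$ and smooth outside $E(S_0)$, and
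\begin{equation}\label{Was}
W(x)=\tfrac12x^T(A-B)x-h_\infty+O(|x|^{2-n}).
\end{equation}
\item The map $\Psi:S_0\mapsto(A,h_\infty)$ is a homeomorphism from the positive definite matrices onto $\{A\in\E\,|\,A>B\}\times(0,+\infty)$.
\item Every solution of \eqref{op}, \eqref{as} with nonempty compact coincidence set is a translate of some $W$, or of $\frac12x^T(A-B)x$ with $A\in\E$, $A>B$.
\end{enumerate}
\end{theorem}

As in the classical converse of Newton's theorem, the condition $w\geq0$ can be dropped for regular domains.

\begin{theorem}\label{thm.newton}
Let \eqref{eq} be of Monge-Amp\`ere type, $n\geq3$ and $F(B)<0$. Let $\Omega\neq\emptyset$ be a bounded open set with $C^2$ boundary. There is a function $w\in C^1(\R^n)\cap C^2(\R^n\setminus\ol\Omega)$ satisfying \eqref{as} and
\begin{equation}\label{over}
w=0\ \text{ in }\ol\Omega,\qquad F(B+D^2w)=0\ \text{ in }\R^n\setminus\ol\Omega
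\end{equation}
if and only if $B$ is admissible and $\ol\Omega$ is an ellipsoid. In that case $w$ is unique and is a translate of \eqref{W}.
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item The zero obstacle is admissible for $\sigma_k=1$, for $\det(u_{i\bar j})=1$, and for the special Lagrangian equation with $0<\Theta\leq\pi/2$. For an arbitrary phase, including the subcritical ones, $bI$ is admissible when $n\arctan b<\Theta\leq\pi/2+(n-1)\arctan b$.

\item The equation $\det(\Delta u\,I-D^2u)=1$ is not of Monge-Amp\`ere type, since its polynomial is irreducible and has degree $n-1\geq2$ along rank-one lines. So Dive's theorem fails for it, although it is concave and rotation invariant.

\item If the coincidence set is nonempty and compact, \eqref{as} is automatic for convex uniformly elliptic $F$ \cite{EY23}, for the real Monge-Amp\`ere equation \cite{CL03}, and for the special Lagrangian equation with $|\Theta|>(n-2)\pi/2$ \cite{LLY20,WY14}. We make no claim about $n=2$ or about unbounded coincidence sets.

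\item Bao, Li and Li \cite{BLL14} and Li and Li \cite{LL18} reduced Hessian and Hessian quotient equations to ordinary differential equations by using functions whose Hessian, on each ellipsoid of a homothetic family, is a rank-one perturbation of a fixed matrix. In general this yields subsolutions. We use the same rank-one structure, and obtain exact solutions by letting the ellipsoids change shape. For the special Lagrangian equation this mechanism is that of the evolving quadrics of Lawlor \cite{Law89} and Joyce \cite{Joy01}. A related ansatz for Hessian equations is due to Tsai, Tsui and Wang \cite{TTW25}. For $P=\tr M-1$, \eqref{ode} gives the confocal family $S=S_0+\tau I$.\qed
\end{enumerate}
\end{remark}

Section \ref{sec.pre} contains the notation, the algebra of equations of Monge-Amp\`ere type, and two analytic lemmas. In Section \ref{sec.proof} we first construct the solutions \eqref{W}, and then prove Theorems \ref{thm.list}, \ref{thm.main} and \ref{thm.newton} in this order.

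\section{Preliminary}\label{sec.pre}

\subsection{Notation}

Inequalities between symmetric matrices are in the sense of quadratic forms. For a function $f$ on $S(n)$ we write $Df(M)[N]=\tr(Df(M)N)$, and $D^2f(M)[N,N]$ is the second differential. The open ball of radius $r$ about $x$ is $\BB_r(x)$, and $\BB_r:=\BB_r(0)$. An ellipsoid is a translate of some $E(S_0)$. The Newtonian potential $(-\Delta)^{-1}g$ is denoted by $\N g$.

For every $M$, the function $t\mapsto F(M+tI)$ is strictly increasing and changes sign. Hence $\E$ is a connected smooth hypersurface.

\subsection{Properties of equations of Monge-Amp\`ere type}

\begin{lemma}\label{lem.DP}
If a rank-one affine $P\not\equiv0$ vanishes on $\E$ near $M\in\E$, then $DP(M)$ is a nonzero multiple of $DF(M)$.
\end{lemma}

\begin{proof}
Near $M$ we have $P=gF$ with $g$ smooth. Let $P_d$ be the lowest nonzero homogeneous part of $N\mapsto P(M+N)$. It is rank-one affine, being the limit of $s^{-d}P(M+sN)$ as $s\to0$. By Taylor's formula, $P_d(N)=g_{d-1}(N)\,DF(M)[N]$ with $g_{d-1}$ homogeneous of degree $d-1$. The second factor has degree exactly one on each rank-one line, so $g_{d-1}$ is constant on each such line. Rank-one matrices span $S(n)$, and therefore $d=1$.
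\end{proof}

\begin{lemma}\label{lem.adm}
Let \eqref{eq} be of Monge-Amp\`ere type and let $B$ be admissible.
\begin{enumerate}[\quad(i)]
\item If $Q>B$ and $F(Q)\leq0$, then $DP(Q)>0$, and for every $\xi\neq0$
\begin{equation}\label{hit}
Q-\frac{P(Q)}{\xi^TDP(Q)\xi}\,\xi\xi^T\in\E.
\end{equation}
\item If $Q\geq B$ and $F(Q)<0$, then $P(Q)<0$.
\item If $Q_1>B$, the set $\{Q\,|\,Q\geq Q_1,\ F(Q)\leq0\}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By admissibility, $M:=Q+t\xi\xi^T\in\E$ for some $t\geq0$. As $P$ is affine on this line, $\xi^TDP(Q)\xi=\xi^TDP(M)\xi>0$ and $P(Q)+t\,\xi^TDP(Q)\xi=0$.

(ii) Choose $t>0$ with $Q+tI\in\E$. By (i), $P(Q+sI)$ increases strictly to $0$ on $[0,t]$.

(iii) By compactness of the sphere there is $T$ with $F(Q_1+T\xi\xi^T)>0$ for all unit $\xi$. Let $\mu$ be the largest eigenvalue of $Q-Q_1\geq0$, with unit eigenvector $\xi$. Then $Q\geq Q_1+\mu\xi\xi^T$, so $F(Q)\leq0$ implies $\mu<T$.
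\end{proof}

The hypothesis of the next lemma is known as complete exceptionality. The lemma goes back to Boillat \cite{Boi91}; see also \cite{GMM16,FKN17}. We include a proof for the elliptic case.

\begin{lemma}\label{lem.boi}
Suppose that for every $A\in\E$ the quartic form $D^2F(A)[\xi\xi^T,\xi\xi^T]$ is divisible by the quadratic form $\xi^TDF(A)\xi$. Then \eqref{eq} is of Monge-Amp\`ere type.
\end{lemma}

\begin{proof}
Fix $A\in\E$ and a unit vector $e$, and define $f$ near $A$ by $M+f(M)ee^T\in\E$. Then $Df<0$, and $f$ is the product of $F$ and a nonvanishing function. By the product rule $f$ has the divisibility property on $\E$. Since $f(M+see^T)=f(M)-s$, it has this property at every $M$ near $A$.

\emph{Step 1.} We show that $f$ is a M\"obius function on each line $M+t\eta\eta^T$. This is clear if $\eta$ is parallel to $e$. Otherwise put
\[p(s,t):=f\big(M+s(e\eta^T+\eta e^T)+t\eta\eta^T\big).\]
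For $\xi=\alpha e+\beta\eta$, the quadratic and quartic forms of $f$ are
\[-\alpha^2+p_s\alpha\beta+p_t\beta^2\quad\text{and}\quad
\beta^2(p_{ss}\alpha^2+2p_{st}\alpha\beta+p_{tt}\beta^2).\]
The first is definite, so $p_s^2+4p_t<0$, and it divides the second. With $\mu:=p_{ss}$ this means
\[p_{st}=-\tfrac12\mu p_s,\qquad p_{tt}=-\mu p_t.\]
The identity $(p_{ss})_t=(p_{st})_s$ gives $\mu_t=-\frac12(\mu_sp_s+\mu^2)$. Then $(p_{st})_t=(p_{tt})_s$ gives $\mu_s(p_s^2+4p_t)=0$. Hence $\mu_s=0$, $\mu_t=-\frac12\mu^2$ and $p_{ttt}=\frac32\mu^2p_t$. Thus $2p_tp_{ttt}=3p_{tt}^2$, which says that the Schwarzian derivative in $t$ vanishes.

\emph{Step 2.} In the coordinates given by a basis of rank-one matrices, $f$ is a nonconstant M\"obius function of each variable on a small box. Invariance of the cross ratio expresses $f$ rationally through the first variable and the restrictions of $f$ to three fixed values of that variable. By induction on the number of variables, $f$ is rational.

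Write $f=P/\tilde P$ in lowest terms. The restrictions of $P$ and $\tilde P$ to a generic line of direction $\eta\eta^T$ remain coprime, so by Step 1 they have degree at most one. Hence $P$ is rank-one affine, and it vanishes on $\E$ near $A$. As $A$ is arbitrary, Lemma \ref{lem.DP} shows that $\E$ is real analytic. It is connected, so $P$ vanishes on all of $\E$.
\end{proof}

\subsection{Some preliminary lemmas}

\begin{lemma}[Comparison principle]\label{lem.cp}
Let $w_1$ be upper semicontinuous in $\R^n$, with $F(B+D^2w_1)\geq0$ at the points where $w_1>0$. Let $w_2\geq0$ be lower semicontinuous, with $F(B+D^2w_2)\leq0$ in $\R^n$. If $\limsup_{|x|\to+\infty}(w_1-w_2)\leq0$, then $w_1\leq w_2$.
\end{lemma}

\begin{proof}
Otherwise, on a large ball and for small $\delta>0$, the function $w_1+\delta|x|^2-w_2$ attains its maximum only at interior points where $w_1>w_2\geq0$. Doubling the variables \cite[Theorem 3.2]{CIL92} gives matrices $X\leq Y$ with $F(B+X-2\delta I)\geq0\geq F(B+Y)$. This contradicts $DF>0$.
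\end{proof}

In particular, two solutions of \eqref{op} whose difference tends to zero at infinity coincide. The next lemma is a variant of \cite[Theorem 2.1]{LLY20} without convexity.

\begin{lemma}\label{lem.as}
Let $u$ be a viscosity solution of \eqref{eq} outside a ball, with $u=\frac12x^TAx+o(|x|^2)$. Then $A\in\E$, $u$ is smooth for large $|x|$, and for some $b\in\R^n$, $c\in\R$,
\[u=\tfrac12x^TAx+b^Tx+c+O(|x|^{2-n}),\qquad Du=Ax+b+O(|x|^{1-n}).\]
\end{lemma}

\begin{proof}
The solutions $R^{-2}u(Rx)$ converge to $\frac12x^TAx$ uniformly on annuli, so $F(A)=0$. By Savin's theorem \cite{Sav07}, viscosity solutions of a smooth elliptic equation which converge uniformly to a quadratic solution, at which $DF>0$, converge locally in $C^{2,\alpha}$. Thus $v:=u-\frac12x^TAx$ is smooth for large $|x|$, and $D^2v\to0$. Moreover $v$ solves the linear equation with coefficients $\int_0^1DF(A+sD^2v)\,ds$. For every affine function $\ell$, the Schauder estimates give
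\begin{equation}\label{sch}
|x||D(v-\ell)(x)|+|x|^2|D^2v(x)|\leq C\sup_{\BB_{|x|/2}(x)}|v-\ell|.
\end{equation}

After a linear change of variables, $DF(A)=I$. Let $(a^{ij}):=DF(D^2u)$, which tends to $I$. Differentiating the equation twice, we get for large $|x|$
\[a^{ij}\p_{ij}|D^2v|^2\geq(1-C|D^2v|)|D^3v|^2\geq0,\qquad a^{ij}\p_{ij}|x|^{-1/2}\leq0.\]
By the maximum principle, $|D^2v|\leq C|x|^{-1/4}$.

Suppose that $|D^2v|=O(|x|^{-a})$ with $a>0$ irrational. Then $\Delta v=O(|x|^{-2a})$. Extend $v$ smoothly to $\R^n$, and form the Newtonian potential of $-\Delta v$, subtracting from the kernel, for $|y|>1$, its Taylor terms in $x$ of degree less than $2-2a$. This potential is $O(|x|^{2-\min\{2a,n\}})$. It differs from $v$ by an entire harmonic function of growth $o(|x|^2)$, that is, by an affine function. By \eqref{sch}, $|D^2v|=O(|x|^{-\min\{2a,n\}})$. Starting from $a<1/4$, we reach $2a>n$ in finitely many steps, and the lemma follows.
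\end{proof}

\section{Proof of the main theorems}\label{sec.proof}

\subsection{Construction of the solutions}

In this subsection and the next, \eqref{eq} is of Monge-Amp\`ere type and $B$ is admissible.

\begin{lemma}\label{lem.ode}
Problem \eqref{ode} has a unique solution on $[0,+\infty)$, and
\begin{equation}\label{int}
P(Q)\sqrt{\det S}=P(B)\sqrt{\det S_0}<0.
\end{equation}
For $\tau>0$ we have $S'>0$, $Q'>0$, $h'>0$ and $F(Q)<0$. There are $A\in\E$ with $A>B$, and $h_\infty>0$, such that for $\tau\geq1$
\begin{equation}\label{tail}
\tfrac{\tau}{C}I\leq S\leq C\tau I,\qquad|A-Q|\leq C\tau^{-n/2},\qquad|h_\infty-h|\leq C\tau^{1-n/2}.
\end{equation}
The pair $(A,h_\infty)$ depends continuously on $S_0$.
\end{lemma}

\begin{proof}
Consider the maximal interval on which the solution exists with $S>0$. There
\[\big(P(Q)\big)'=-\tfrac12P(Q)\tr(S'S^{-1})=-P(Q)\big(\ln\sqrt{\det S}\big)'.\]
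Together with Lemma \ref{lem.adm}(ii) this gives \eqref{int}. Hence $Q'>0$ and $h'>0$. Also $Q$ never meets $\E$, so $F(Q)<0$. By Lemma \ref{lem.adm}(i), $S'>0$ for $\tau>0$.

For $\tau\geq\tau_1>0$, $Q$ stays in the set $\{Q\geq Q(\tau_1),\ F(Q)\leq0\}$. By Lemma \ref{lem.adm} this set is compact, and $C^{-1}I\leq DP\leq CI$ on it. So the solution is global, and the bounds for $S$ hold. Now \eqref{int} gives $P(Q)=O(\tau^{-n/2})$, and integration of \eqref{ode} gives the other two bounds. The limit satisfies $A>B$, $F(A)\leq0$ and $P(A)=0$, so $A\in\E$ by Lemma \ref{lem.adm}(ii).

As $Q(1)$ depends continuously on $S_0$, the constant in \eqref{tail} is locally uniform in $S_0$. This implies the continuity of $(A,h_\infty)$.
\end{proof}

\begin{lemma}\label{lem.W}
The function $W$ has the properties stated in Theorem \ref{thm.list}(i).
\end{lemma}

\begin{proof}
Since $Q'=2h'S^{-1}$, the $\tau$-derivative of the expression in \eqref{W} is
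\[h'(\tau)\big(x^TS(\tau)^{-1}x-1\big).\]
For $x\neq0$, $x^TS(\tau)^{-1}x$ decreases strictly to zero. So $W=0$ on $E:=E(S_0)$. For $x\notin E$, the maximum is positive, and is attained at the unique $\tau=\tau(x)>0$ with $x^TS(\tau)^{-1}x=1$. As a maximum of convex functions, $W$ is convex.

Put $\eta:=S(\tau)^{-1}x$. By the implicit function theorem $\tau$ is smooth outside $E$, and
\[D\tau=\frac{2\eta}{\eta^TS'\eta},\qquad DW=\big(Q(\tau)-B\big)x.\]
Since $\tau(x)\to0$ as $x\to\p E$, we have $W\in C^1(\R^n)$. Differentiating once more,
\[B+D^2W=Q+(Q'x)(D\tau)^T=Q-\frac{P(Q)}{\eta^TDP(Q)\eta}\,\eta\eta^T.\]
By \eqref{hit}, $F(B+D^2W)=0$ outside $E$.

Let $\psi\in C^2$ touch $W$ from below at $x_0\in E$. Then $D\psi(x_0)=0$ and $\psi\leq0$ on $E$. The set $E$ contains a short segment from $x_0$ in each direction of some open half space, so $D^2\psi(x_0)\leq0$. Hence $F(B+D^2\psi(x_0))\leq F(B)<0$, and $W$ solves \eqref{op}.

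Finally, by \eqref{tail}, $\tau(x)$ is comparable to $|x|^2$ for large $|x|$, and \eqref{Was} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.list}}

\begin{proof}
Part (i) has been proved above. We prove (ii) in two steps, and (iii) in a third.

\emph{Step 1.} The map $\Psi$ is continuous. It is injective, because $(A,h_\infty)$ determines $W$ by \eqref{Was} and Lemma \ref{lem.cp}, and $W$ determines $E(S_0)$. Each ray $B+sH$, $s>0$, with $H>0$ meets $\E$ exactly once and transversally. So the target of $\Psi$ is a connected manifold of the same dimension as $S(n)$. By invariance of domain $\Psi$ is open. It remains to show that its image is closed in the target.

\emph{Step 2.} Suppose that $\Psi(S_0^j)=(A_j,h_j)$ converges in the target, and let $(S^j,Q^j,h^j)$ be the solutions of \eqref{ode}. Below, the positive constants $c,C$ do not depend on $j$. Letting $\tau\to+\infty$ in \eqref{W}, we see that $\frac12x^T(A_j-B)x\leq h_j$ on $E(S_0^j)$. Hence $S_0^j$ is bounded, and we may assume that it converges. If the limit is positive definite, we are done by continuity.

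Assume instead that $\det S_0^j\to0$. Choose $\tau_j$ with $h^j(\tau_j)=h_j/2$. Since $Q'=2h'S^{-1}$ and $S^{-1}$ is decreasing,
\[A_j-B\geq Q^j(\tau_j)-B\geq h_j\,S^j(\tau_j)^{-1}.\]
Thus $S^j\geq cI$ on $[\tau_j,+\infty)$, and by \eqref{int}, $P(Q^j)\to0$ uniformly on these intervals.

The matrices $Q^j(\tau)$ lie in a compact set $\{B\leq Q\leq CI,\ F(Q)\leq0\}$. By Lemma \ref{lem.adm}(ii), the zeros of $P$ in this set lie on $\E$, where $DP>0$. So for large $j$ and $\tau\geq\tau_j$ we have $DP(Q^j)\geq cI$, and then $S^j\geq c(1+\tau-\tau_j)I$. Since $n\geq3$, \eqref{int} gives
\[\frac{h_j}2=\frac14\int_{\tau_j}^{+\infty}|P(Q^j)|\,d\tau\leq C\sqrt{\det S_0^j}\to0.\]
This is a contradiction, and (ii) is proved.

\emph{Step 3.} We now argue by comparison, as in \cite{EW20,EY23}. Let $w$ be as in (iii). By Lemma \ref{lem.as},
\[w=\tfrac12x^THx+b^Tx+c+o(1),\qquad B+H\in\E.\]
Since $w\geq0$, we have $H\geq0$ and $b\perp\ker H$. If $e\in\ker H$, then $w(\cdot+te)=w$ for all $t$ by Lemma \ref{lem.cp}. The coincidence set is nonempty and compact, so $e=0$. Thus $H>0$, and after a translation $b=0$.

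If $c\geq0$, then $\frac12x^THx+c$ solves \eqref{op}. Hence it equals $w$, and $c=0$. If $c<0$, choose $S_0$ with $\Psi(S_0)=(B+H,-c)$. Then $w=W$ by Lemma \ref{lem.cp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Theorem \ref{thm.list} shows that (a) implies (b). By Lemma \ref{lem.boi}, the converse follows from the next lemma.

\begin{lemma}\label{lem.conv}
Let $A\in\E$, and suppose that $D^2F(A)[\xi\xi^T,\xi\xi^T]$ is not divisible by $\xi^TDF(A)\xi$. Then for all small $\eps>0$, the matrix $B=A-\eps DF(A)^{-1}$ is admissible, and \eqref{op}, \eqref{as} has a solution whose coincidence set is compact, has positive measure and is not an ellipsoid.
\end{lemma}

\begin{proof}
After a linear change of variables, $DF(A)=I$ and $B=A-\eps I$. As $F(A+\xi\xi^T)>0$ on the unit sphere, $B$ is admissible for small $\eps$. Put $R[M]:=D^2F(A)[M,M]$. For bounded $M$,
\[F_\eps(M):=\eps^{-1}F(A+\eps M)=\tr M+\tfrac\eps2R[M]+O(\eps^2|M|^3).\]
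Let $\varphi:=1-\frac12|x|^2$. The function $w=\eps(v-\varphi)$ solves \eqref{op}, \eqref{as} provided that
\begin{equation}\label{v}
\min\{-F_\eps(D^2v),\,v-\varphi\}=0\ \text{ in }\R^n,\qquad v\to0\ \text{ at infinity}.
\end{equation}

\emph{Step 1. Existence and estimates.} Let $\zeta$ be a smooth compactly supported function on $S(n)$ which equals $1$ for $|M|\leq C_0$, where $C_0=C_0(n)$ is fixed below. Let
\[G_\eps(M):=\tr M+\zeta(M)\big(F_\eps(M)-\tr M\big).\]
Then $G_\eps(0)=0$ and $|DG_\eps-I|\leq C\eps$ on $S(n)$. The function $V:=(1+|x|^2)^{-1/4}$ satisfies
\[V\geq\varphi,\qquad\Delta V\leq-\tfrac14(1+|x|^2)^{-5/4},\qquad|D^2V|\leq C(1+|x|^2)^{-5/4}.\]
So $G_\eps(D^2V)\leq0$ for small $\eps$; a similar barrier appears in \cite{EY23}. Perron's method \cite{CIL92} and Lemma \ref{lem.cp} give a solution $v=v_\eps$ of \eqref{v} with $G_\eps$ in place of $F_\eps$, and
\[\max\{\varphi,0\}\leq v\leq V.\]
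In particular $0\in K_\eps:=\{v=\varphi\}\subset\ol{\BB_{\sqrt2}}$.

We have $G_\eps(-I)\leq G_\eps(D^2v)\leq0$ in the viscosity sense. The Harnack inequality \cite{CC95}, applied to $v-\varphi\geq0$ on balls centered in $K_\eps$, gives
\begin{equation}\label{growth}
v-\varphi\leq C(n)\dist(\cdot,K_\eps)^2.
\end{equation}
Outside $K_\eps$, the difference quotients of $v$ belong to a Pucci class with ellipticity constants close to $1$. They therefore satisfy the Cordes-Nirenberg $C^{1,\alpha}$ estimate (see \cite[Chapters 5 and 8]{CC95}). So, for small $\eps$, $v$ satisfies there the scale invariant interior $C^{2,\alpha}$ estimate with a dimensional constant.

We apply this estimate on the ball of radius $\dist(x,K_\eps)$ about $x\notin K_\eps$, after subtracting the tangent plane of $\varphi$ at $x$. With \eqref{growth}, it shows that $v\in C^{1,1}(\R^n)$ and $|D^2v|\leq C_0(n)$. This fixes $C_0$. Using instead $0\leq v\leq V$ for large $|x|$, we obtain
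\begin{equation}\label{dec}
|D^2v|\leq C(1+|x|)^{-5/2}.
\end{equation}
Now $F_\eps(D^2v)=G_\eps(D^2v)$ almost everywhere. For $C^{1,1}$ functions, inequalities almost everywhere are equivalent to viscosity inequalities, by Jensen's lemma. Hence $v$ solves \eqref{v}.

Almost everywhere on $K_\eps$ we have $\Delta v=-n$. Therefore
\begin{equation}\label{g}
-\Delta v=n\chi_{K_\eps}+\eps g_\eps,\qquad
g_\eps=\big(\tfrac12R[D^2v]+O(\eps|D^2v|^3)\big)\chi_{\R^n\setminus K_\eps}.
\end{equation}
By \eqref{dec}, $|g_\eps|\leq C(1+|x|)^{-5}$. Since $v\to0$ at infinity,
\begin{equation}\label{rep}
v_\eps=n\,\N\chi_{K_\eps}+\eps\,\N g_\eps.
\end{equation}

\emph{Step 2. The limit $\eps\to0$.} By compactness and Lemma \ref{lem.cp}, $v_\eps$ converges locally uniformly to the solution of \eqref{v} for the Laplacian, namely
\[v_0=\varphi\ \text{ in }\BB_\rho,\qquad v_0=\frac{\rho^n}{n-2}|x|^{2-n}\ \text{ outside }\BB_\rho,\qquad\rho^2=\frac{2(n-2)}n.\]
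By \eqref{g}, $\chi_{K_\eps}\to\chi_{\BB_\rho}$ weakly. These are characteristic functions of uniformly bounded sets, so the convergence holds in $L^1$. In particular $|K_\eps|>0$ for small $\eps$.

Outside $\ol{\BB_\rho}$ we have $v_0>\varphi$, so $v_\eps\to v_0$ locally in $C^2$ there. With $\theta:=x/|x|$, it follows that $g_\eps$ converges in $L^1_{\rm loc}$ to
\[g_0:=\tfrac12\rho^{2n}|x|^{-2n}R[n\theta\theta^T-I]\,\chi_{\{|x|>\rho\}}.\]
By the uniform bound on $g_\eps$, $\N g_\eps\to\N g_0$ locally uniformly.

\emph{Step 3. The obstruction.} Suppose that $K_\eps$ is an ellipsoid along a sequence $\eps\to0$. These convex sets converge to $\BB_\rho$ in measure, so they eventually contain $\BB_{\rho/2}$. In $K_\eps$ we have $v_\eps=\varphi$, and $\N\chi_{K_\eps}$ is quadratic there by Newton's theorem. By \eqref{rep}, $\N g_\eps$ is a polynomial of degree at most two in $\BB_{\rho/2}$. The same then holds for $\N g_0$.

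Expand $R[n\theta\theta^T-I]=Y_0+Y_2+Y_4$ in spherical harmonics. For $|x|<\rho$,
\[\N g_0(x)=\sum_{j=0,2,4}c_j|x|^jY_j(\theta),\qquad
c_j=\frac{\rho^{2n}}{2(2j+n-2)}\int_\rho^{+\infty}s^{1-j-2n}ds>0.\]
Hence $Y_4=0$. But $R[n\theta\theta^T-I]-n^2R[\theta\theta^T]$ has degree at most two in $\theta$. So the quartic form $R[\xi\xi^T]$ has no harmonic component of degree four, that is, it is divisible by $|\xi|^2$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
A linear equation is of Monge-Amp\`ere type. Conversely, let $F$ be uniformly elliptic and \eqref{eq} of Monge-Amp\`ere type. If $F(M)>0$ and $\xi\neq0$, then $M':=M-t\xi\xi^T\in\E$ for some $t>0$. Hence $P(M)=t\,\xi^TDP(M')\xi>0$.

Let $P_d$ be the top homogeneous part of $P$, which is rank-one affine, and suppose that $d\geq2$. For $N$ near $\xi\xi^T$, uniform ellipticity gives $F(tN)>0$ for large $t$, so $P_d(N)\geq0$. On the other hand $P_d(\xi\xi^T)=0$, because $t^dP_d(\xi\xi^T)$ is affine in $t$. So $P_d$ has a local minimum. In the coordinates of a rank-one basis, $P_d$ is affine in each variable, hence harmonic. Therefore $P_d\equiv0$, a contradiction. Thus $P$ is affine and $\E$ is a hyperplane.
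\end{proof}

\subsection{Proof of Theorem \ref{thm.newton}}

Existence follows from Theorem \ref{thm.list}. Now let $w$ satisfy \eqref{as} and \eqref{over}, and put $K:=\ol\Omega$. Then $Dw=0$ on $K$, and $w$ is smooth outside $K$ by elliptic regularity. The equation may degenerate at $\p\Omega$, so we use the following substitute for Hopf's lemma.

\begin{lemma}\label{lem.hopf}
Let $x_0\in K$, $N>0$ and $F(B+N)<0$. If $w<\frac12(x-x_0)^TN(x-x_0)$ on some sphere $\p\BB_r(x_0)$, then $x_0$ is an interior point of $K$. In particular, if $w\leq0$ on a connected open set $U$ which meets $K$, then $U\subset K$.
\end{lemma}

\begin{proof}
For $y$ near $x_0$, the function $w-\frac12(x-y)^TN(x-y)$ is larger at $x_0$ than anywhere on the sphere. So it has an interior maximum point $x_1$. If $x_1\notin K$, then $0=F(B+D^2w(x_1))\leq F(B+N)<0$, which is absurd. Hence $x_1\in K$ and $N(x_1-y)=Dw(x_1)=0$. Thus $y\in K$. For the last assertion take $N=\delta I$ with $\delta$ small. Then $K\cap U$ is open and closed in $U$.
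\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.newton}}]
\emph{Step 1. $B$ is admissible.} Otherwise there are $\eps>0$ and a unit vector $\xi$ with $F(B+\eps I+t\xi\xi^T)<0$ for all $t>0$. Take as origin a point of $K$ where $\xi^Tx$ is largest. As $\p\Omega$ is $C^2$, we have $\dist(x,K)\leq|\xi^Tx|+L|x|^2$ near $0$, for some $L>0$. Let $\delta:=\eps/(4L)$. Since $Dw$ is continuous and vanishes on $K$, on a small sphere $|x|=r$ we have
\[w\leq\delta|\xi^Tx|+\frac\eps4r^2\leq\frac t2(\xi^Tx)^2+\frac{\delta^2}{2t}+\frac\eps4r^2<\frac12x^T(\eps I+t\xi\xi^T)x\]
for large $t$. By Lemma \ref{lem.hopf} the origin is interior to $K$, a contradiction.

\emph{Step 2. $H$ is invertible.} Lemma \ref{lem.as} gives $B+H\in\E$ and
\[w=\tfrac12x^THx+b^Tx+c+O(|x|^{2-n}),\qquad Dw=Hx+b+O(|x|^{1-n}).\]
The functions $\p_ew$, $e\in\R^n$, and $J:=x^TDw-2w$ are continuous and vanish on $K$. Outside $K$ they solve the linearized equation $DF(B+D^2w)[D^2\,\cdot\,]=0$. If one of them has a nonnegative (or nonpositive) limit at infinity, then by the weak maximum principle it is nonnegative (or nonpositive) everywhere.

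Fix an open ball $U_0\subset\Omega$. Suppose that $He=0$ with $e\neq0$, and choose the sign of $e$ so that $b^Te\geq0$. Then $\p_ew\geq0$, so $w\leq0$ on $\bigcup_{t\geq0}(U_0-te)$. By Lemma \ref{lem.hopf} this unbounded set lies in $K$, which is impossible. So $H$ is invertible, and after a translation $b=0$.

\emph{Step 3. $c<0$ and $H>0$.} Now $J\to-2c$ at infinity, and
\[\frac{d}{ds}\big(s^{-2}w(sx)\big)=s^{-3}J(sx).\]
If $c\geq0$, then $J\leq0$, so $w\leq0$ on the unbounded set $\bigcup_{s\geq1}sU_0$. This is impossible as before. Hence $c<0$, $J\geq0$, and $s^{-2}w(sx)$ is nondecreasing in $s$.

It follows that $w\leq0$ on $\bigcup_{0<s\leq1}sU_0$. This set lies in $K$ by Lemma \ref{lem.hopf}, so $0\in K$. Letting $s\to+\infty$, we also get $w(x)\leq\frac12x^THx$, so $x^THx\geq0$ on $K$. The set $K$ contains a short segment from $0$ in each direction of some open half space. Therefore $H\geq0$, and $H>0$ by Step 2.

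\emph{Step 4. Conclusion.} By Theorem \ref{thm.list}(ii), choose $S_0$ with $\Psi(S_0)=(B+H,-c)$. Since $\{w>0\}\subset\R^n\setminus K$, Lemma \ref{lem.cp} gives $w\leq W$. So $w\leq0$ on $E(S_0)$, and since $0\in K$, Lemma \ref{lem.hopf} gives $E(S_0)\subset K$.

Thus $w$ vanishes near $0$, and the monotonicity in Step 3 yields $w\geq0$. The argument with segments in the proof of Lemma \ref{lem.W} shows that $w$ is a supersolution at the points of $K$. So $w$ solves \eqref{op}, and $w=W$ by Lemma \ref{lem.cp}. Consequently $K\subset\{W=0\}=E(S_0)$, and $K=E(S_0)$. As $K$ determines its center and $S_0$, the solution is unique.
\end{proof}

\end{document}
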